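\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathbf D}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strong solutions of the fractional porous medium equation\\ on an evolving surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the porous medium equation with diffusion $(-\Delta_{\Gamma(t)})^s$, $0<s\le1$, on a closed evolving hypersurface. For every exponent $m>1$ and every integrable datum, of arbitrary sign, we show that there is a unique weak solution, that it is bounded at positive times, and that its material derivative is a function satisfying
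\[
\|\dot u(t)\|_{L^1}\le \frac{2\|u_0\|_{L^1}}{(m-1)t}+C\log(2+1/t).
\]
The first term is the B\'enilan--Crandall bound for a stationary surface. Well-posedness and time regularity are also obtained for $m\le 1$. This extends a theorem of Alphonse and Elliott, which treats $s=1/2$, $m\ge1$ and bounded data, and settles the question of time regularity that they left open. The usual rescaling argument is replaced by a Kato inequality for a system of solutions of the linearised equation.
\end{abstract}

\section{Introduction}
Let $\{\Gamma(t)\}_{t\in[0,T]}$ be a family of closed connected hypersurfaces in $\mathbb R^{d+1}$, transported by a prescribed velocity field $\mathbf w$. This paper concerns the problem
\begin{equation}\label{eq:pme}
\begin{aligned}
\dot u+(-\Delta_{\Gamma(t)})^s(u^m)+u\,\nabla_{\Gamma(t)}\cdot\mathbf w&=0&&\text{on }\Gamma(t),\\
u(0)&=u_0&&\text{on }\Gamma_0:=\Gamma(0),
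\end{aligned}
\end{equation}
where $0<s\le1$, $m>0$, $u^m:=|u|^{m-1}u$, and $\dot u$ is the material derivative.

The problem was introduced by Alphonse and Elliott \cite{AE}. For $s=1/2$, $m\ge1$ and $u_0\in L^\infty$, and under a uniform lower bound on the first positive eigenvalue of $-\Delta_{\Gamma(t)}$, they proved well-posedness in a class of weak solutions, together with conservation of mass and $L^1$-contraction. They left four questions open \cite[\S7]{AE}: integrable data and the smoothing effect, fast diffusion, general $s$, and whether $\dot u$ belongs to $L^1$. We address all four, and most of the work goes into the last one.

Much more is known when the geometry is stationary. The Euclidean theory is due to de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{DP1,DP2}, and uniqueness of distributional solutions is studied in \cite{DEJ}. On fixed manifolds, Roidos and Shao \cite{RS} construct strong solutions and prove smoothing estimates. Larger classes of non-negative data on non-compact manifolds are treated in \cite{BBGM,CGM}, and Chang \cite{Chang} constructs weak solutions for a fixed Dirichlet form. Fractional Sobolev regularity in space and time is the subject of \cite{GST,GS}.

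In the stationary case the $L^1$ bound on $\partial_tu$ comes from the argument of B\'enilan and Crandall \cite{BC}, which compares a solution with a copy rescaled in time. As observed in \cite{AE}, for \eqref{eq:pme} the two functions live on different surfaces. Hauer \cite{Hauer} extended the argument to Lipschitz perturbations of a homogeneous operator, but a moving metric is not such a perturbation. Indeed, the time derivative of $A=(-\Delta_{\Gamma(t)})^s$ has the same order as $A$, and $(\partial_tA)A^{-1}$ is in general a singular integral operator, unbounded on $L^1$. For local equations with time-dependent coefficients there are $BV$ estimates that propagate regularity of the data \cite{VH} (see also \cite{CK}), and pointwise Aronson--B\'enilan estimates for positive solutions under the Ricci flow \cite{CZ}. We know of no earlier $L^1$ bound on $\dot u$ for sign-changing integrable data and a general moving metric, even for $s=1$.

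\subsection{Reformulation of the equation and main results}
\begin{ass}\label{ass}
Each $\Gamma(t)$ is smooth, compact, connected and without boundary. The field $\mathbf w$ is $C^2$, and its flow restricts to $C^3$-diffeomorphisms $\Phi_t\colon\Gamma_0\to\Gamma(t)$ whose derivatives up to order three are continuous in $(t,x)$.
\end{ass}
This is the setting of \cite{AE}, with the continuity in $t$ made explicit and with no hypothesis on eigenvalues. Put $M:=\Gamma_0$, let $g_t$ be the pullback by $\Phi_t$ of the metric of $\Gamma(t)$, and let $\mu_t$ be its volume measure. Then $g$ is $C^2$ on $[0,T]\times M$, and
\[
\partial_t\mu_t=b\mu_t,\qquad b:=\tfrac12\operatorname{tr}_g\partial_tg=(\nabla_{\Gamma(t)}\cdot\mathbf w)\circ\Phi_t\in C^1([0,T]\times M).
\]
Write $L=L_t:=-\Delta_{g_t}$ and define $A:=L^s$ spectrally. After identifying $u(t)$ with $u(t)\circ\Phi_t$, problem \eqref{eq:pme} becomes
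\begin{equation}\label{P}
\partial_tu+bu+A(u^m)=0,\qquad u(0)=u_0.\tag{$\mathbf P$}
\end{equation}
The embedding plays no further role, so our results hold for any $C^2$ family of metrics on a closed connected manifold. The norms $\|\cdot\|_p$ and the pairing $\ip\cdot\cdot$ always refer to $\mu_t$ at the time under consideration.

\begin{defn}[Weak solution]
A \emph{bounded distributional solution} of \eqref{P} is a function $u\in L^\infty((0,T)\times M)$ such that
\[
\int_0^T\big(\ip u{\partial_t\zeta}-\ip{u^m}{A\zeta}\big)\dd t+\ip{u_0}{\zeta(0)}=0
\]
for all $\zeta\in C^1([0,T];H^2(M))$ with $\zeta(T)=0$. A \emph{weak solution} is a function $u\in C([0,T];L^1(M))$ with $u(0)=u_0$ which, for each $\tau\in(0,T)$, is a bounded distributional solution on $[\tau,T]$ with datum $u(\tau)$.
\end{defn}
The solutions of \cite{AE} are bounded distributional solutions. Set $m_c:=(d-2s)^+/d$.

\begin{theorem}[Well-posedness]\label{thm:wp}
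Let Assumption \ref{ass} hold, and let $0<s\le1$ and $m>0$. Suppose that $u_0\in L^\infty(M)$, or that $u_0\in L^1(M)$ and $m>m_c$. Then \eqref{P} has a unique weak solution $u$, with the following properties.
\begin{enumerate}
\item Boundedness: if $u_0$ is bounded, then so is $u$, and $u$ is the only bounded distributional solution.
\item Smoothing: if $m>m_c$ and $\nu:=(2s+d(m-1))^{-1}$, then, with $C$ independent of $u_0$,
\begin{equation}\label{eq:smoothing}
\|u(t)\|_\infty\le C\big(t^{-d\nu}\|u_0\|_1^{2s\nu}+\|u_0\|_1\big)\quad\text{for }0<t\le T.
\end{equation}
\item Conservation of mass: $\int_Mu(t)\dd\mu_t=\int_Mu_0\dd\mu_0$ for all $t$.
\item $L^1$-contraction: two weak solutions satisfy $\|(u(t)-\tilde u(t))^+\|_1\le\|(u_0-\tilde u_0)^+\|_1$ for all $t$.
\end{enumerate}
\end{theorem}

Our main result is that these solutions are strong.

\begin{theorem}[Regularity in time]\label{thm:time}
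Let $u$ be a solution given by Theorem \ref{thm:wp}.
\begin{enumerate}
\item If $m>1$, then $\partial_tu\in L^\infty(\tau,T;L^1(M))$ for every $\tau>0$, and
\begin{equation}\label{eq:BC}
\|\partial_tu(t)\|_1\le\frac{2\|u_0\|_1}{(m-1)t}+C\log\Big(2+\frac1t\Big)\quad\text{for almost all }t\in(0,T).
\end{equation}
The constant $C$ depends on $u_0$ only through an upper bound for $\|u_0\|_1$.
\item If $m\le1$, then $\partial_tu\in L^2((\tau,T)\times M)$ for every $\tau>0$.
\end{enumerate}
In both cases the distribution $A(u^m(t))$ is an integrable function for almost all $t$, and \eqref{eq:pme} holds almost everywhere.
\end{theorem}
The first term in \eqref{eq:BC}, including its constant, is the stationary bound of \cite{BC}. Thus the motion of the surface costs at most a logarithm.

\subsection{Plan of the proof}
We write $A$ as a superposition of the operators $1-(1+rL)^{-1}$ and truncate the range of $r$. This turns \eqref{P} into an ordinary differential equation and, for $m\ge1$, keeps the nonlinearity homogeneous.

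Put $v=u^m$ and $V_r=(1+rL)^{-1}v$. The function $t\partial_tu+u/(m-1)$ solves the linearised equation with source $-t(\partial_tA)v$, up to terms of lower order. We do not estimate this source in $L^1$. Instead we make the function one component of a vector $w$, and use the convexity term in Kato's inequality for $|w|$ to absorb the source. This device goes back to the $BV$ estimates of Vol'pert and Hudjaev \cite{VH}. It leaves an error of the form $\int|\nabla V_r|^2/\Omega_r$, where the weight $\Omega_r$ is supplied by the other components of $w$.

The new point is the choice of those components. The classical choice $\nabla u$ requires a $BV$ bound on the data. The component $|u|$ bounds the error on each dyadic range of amplitudes by $C\|u_0\|_1$, but there are infinitely many ranges near zero. For $s<m/(m+1)$ we show that their contributions decay geometrically. For larger $s$ we split $\nabla u$, separately for each range, into an integrable part, which we add to $w$, and a part that is small in a weighted $L^2$ norm. The final bound depends only logarithmically on Sobolev norms of the datum, and this allows us to start from $L^1$.

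\subsection{Outline}
The linear estimates are collected in \S\ref{sec:lin}, and the regularised problem is studied in \S\ref{sec:reg}. Theorem \ref{thm:wp} is proved in \S\ref{sec:wp} and Theorem \ref{thm:time} in \S\ref{sec:time}. Some remaining questions are listed in \S\ref{sec:end}.

\subsection{Notation}
Powers of signed quantities are odd, $y^\gamma:=|y|^{\gamma-1}y$, and ordinary squares are written $|y|^2$. We use the convention $0/0=0$. The mean of $f$ is $\bar f$, the truncation at height $\eps$ is $T_\eps(y):=\max(-\eps,\min(y,\eps))$, and $\lambda:=\|b\|_\infty$. Unless stated otherwise, constants $C$ depend only on $M$, $g$, $T$, $s$ and $m$. Every result holds with the same constants if the initial time $0$ is replaced by some $t_0\in(0,T)$.

We fix smooth vector fields $X_1,\dots,X_N$ spanning each tangent space and put $Xf:=(X_if)_i$, so that $|Xf|$ is comparable to $|\nabla f|$. The letter $D$ stands for any of $\partial_t,X_1,\dots,X_N$. The spaces $H^\alpha$ and the mollifiers $S_\rho:=e^{\rho^2\Delta}$, $0<\rho\le1$, are those of a fixed smooth metric. Thus $S_\rho$ is a contraction on $L^\infty$, $\|S_\rho f\|_2\le C\rho^{-d/2}\|f\|_1$, and for $0\le\alpha\le\alpha'\le2$,
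\begin{equation}\label{eq:moll}
\|S_\rho f\|_{H^{\alpha'}}\le C\rho^{\alpha-\alpha'}\|f\|_{H^\alpha},\qquad
\|f-S_\rho f\|_{H^\alpha}\le C\rho^{\alpha'-\alpha}\|f\|_{H^{\alpha'}}.
\end{equation}

\section{The fractional Laplacian of an evolving metric}\label{sec:lin}
\subsection{Resolvents and bounded approximations}
We have $g_t\le e^{C|t-t'|}g_{t'}$. Comparing Rayleigh quotients shows that the first positive eigenvalue of $L_t$ is bounded below by a constant $\lambda_1>0$, so the eigenvalue hypothesis of \cite{AE} is automatic. Elliptic theory gives, uniformly in $t$,
\begin{equation}\label{eq:ell}
\|f-\bar f\|_{H^2}\le C\|Lf\|_2,\qquad\|\nabla f\|_1\le C\|Lf\|_1.
\end{equation}
The second bound is dual to the $L^\infty$ estimate for $L\zeta=\dv F$ with $F$ bounded. For $|\alpha|\le2$ the norm $\|(1+L)^{\alpha/2}\cdot\|_2$ is uniformly equivalent to that of $H^\alpha$.

For $r>0$ let $R_r:=(1+rL)^{-1}$. It maps $C^1(M)$ into $H^3$, and as an operator from $L^p$ to $W^{2,p}$, $1<p<\infty$, it is $C^1$ in $t$. It is symmetric, preserves positivity and fixes constants. Hence there is a non-negative symmetric measure $k_r$ with
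\begin{equation}\label{eq:markov}
\ip{f-R_rf}\zeta=\iint(f(x)-f(y))(\zeta(x)-\zeta(y))\,k_r(\mathrm dx,\mathrm dy).
\end{equation}
Moreover,
\begin{equation}\label{eq:K}
K(r,f):=\ip{f-R_rf}f=\min_{\zeta\in H^1}\big(\|f-\zeta\|_2^2+r\|\nabla\zeta\|_2^2\big),
\end{equation}
and the minimum is attained at $\zeta=R_rf$.

Let $0<\delta<1/2$. For $s<1$ put $\sigma_\delta(\mathrm dr):=\pi^{-1}\sin(\pi s)\,r^{-1-s}\mathbf 1_{[\delta,1/\delta]}\dd r$. For $s=1$ let $\sigma_\delta$ be the point mass of weight $1/\delta$ at $r=\delta$. We write $|\sigma_\delta|$ for the total mass. For $r_*\ge1$,
\begin{equation}\label{eq:sigma}
\int_{r\le r_*}r\,\sigma_\delta(\mathrm dr)\le Cr_*,\qquad\sigma_\delta((r_*,\infty))\le Cr_*^{-s}.
\end{equation}
Define
\[
A_\delta:=\int(1-R_r)\,\sigma_\delta(\mathrm dr),\quad
\E_\delta(f):=\ip{A_\delta f}f,\quad
\E(f):=\|L^{s/2}f\|_2^2,\quad
\|z\|_*^2:=\ip{(1+A_\delta)^{-1}z}z.
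\]
Then $A_\delta=\phi_\delta(L)$, where $\phi_\delta(\xi)=\int\frac{r\xi}{1+r\xi}\sigma_\delta(\mathrm dr)$ increases to $\xi^s$ as $\delta\downarrow0$ (Balakrishnan's formula). For $\xi\ge\lambda_1$ we have $1/\phi_\delta(\xi)\le C(\xi^{-s}+\delta^s)$. This is clear for $s=1$; for $s<1$, integrate only over $[r_0,2r_0]$ with $r_0=\max(\delta,\min(1,1/\xi))$. Consequently
\begin{equation}\label{eq:star}
\|f-\bar f\|_2^2\le C\E_\delta(f),\qquad\|z\|_*^2\le C\|z\|_{H^{-s}}^2+C\delta^s\|z\|_2^2.
\end{equation}
By \eqref{eq:K}, the forms $\E_\delta$ and $\E$ change by a factor of at most $e^{C|t-t'|}$ between times $t$ and $t'$. This allows us to differentiate their dual norms.

\begin{lem}\label{lem:chain}
Let $\mathcal B_t$ be squared Hilbert norms on a space $\mathcal V$, with $\mathcal B_t\le e^{C|t-t'|}\mathcal B_{t'}$. Let $\ell\colon[0,T]\to\mathcal V^*$ be absolutely continuous, and let $\psi(t)$ represent $\ell(t)$ with respect to $\mathcal B_t$. Then $Q:=\ell(\psi)$ is absolutely continuous and $Q'\le CQ+2\ell'(\psi)$.
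\end{lem}
\begin{proof}
The squared dual norms also satisfy $\mathcal B_t^*\le e^{C|t-t'|}\mathcal B^*_{t'}$. Since $Q(t)=\mathcal B_t^*(\ell(t))$, it follows that $Q$ is absolutely continuous and that, for $h>0$,
\[
Q(t+h)\le e^{Ch}\mathcal B_t^*(\ell(t+h))=e^{Ch}\big(Q(t)+2h\,\ell'(t)(\psi(t))+o(h)\big)
\]
at every point where $\ell$ is differentiable.
\end{proof}

\subsection{Commutators}
\begin{lem}\label{lem:comm}
Let $f\in C^1([0,T]\times M)$ and $V=R_rf$. Then
\begin{equation}\label{eq:comm}
[D,R_r]f=rR_r(\dv F+G)\quad\text{with }|F|+|G|\le C|\nabla V|.
\end{equation}
Furthermore, $\|[D,R_r]f\|_2\le C\|f\|_2$ for $r\ge1$, and $\|[D,A_\delta]f\|_*^2\le C(\E_\delta(f)+\|f\|_2^2)$.
\end{lem}
\begin{proof}
Applying $D$ to $V-r\Delta V=f$ gives $[D,R_r]f=rR_r[D,\Delta]V$. Let $g'$ be $\partial_tg$ if $D=\partial_t$, and the Lie derivative of $g$ along $D$ otherwise, regarded as an endomorphism. The variation formula for the Laplacian,
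\[
[D,\Delta]V=-\dv(g'\nabla V)+\tfrac12\nabla(\operatorname{tr}g')\cdot\nabla V,
\]
proves \eqref{eq:comm}, because $g'$ is $C^1$. Hence
\[
|\ip{[D,R_r]f}\zeta|\le Cr\|\nabla V\|_2\big(\|\nabla R_r\zeta\|_2+\|\zeta\|_2\big).
\]
For $r\ge1$ this is at most $C\|f\|_2\|\zeta\|_2$, since $r\|\nabla V\|_2\le C\|rLV\|_2\le C\|f\|_2$. For $r\le1$ it is at most $CK(r,f)^{1/2}(K(r,\zeta)+r\|\zeta\|_2^2)^{1/2}$. The last claim follows by integrating against $\sigma_\delta$ and using Cauchy--Schwarz and \eqref{eq:sigma}.
\end{proof}

\subsection{Weighted gradient estimates}
We shall use the elementary inequalities
\begin{align}
|y^{(m+1)/2}-z^{(m+1)/2}|^2&\le C(y^m-z^m)(y-z)&&\text{for }y,z\in\mathbb R,\label{eq:el1}\\
(y^m-z^m)(y-z)&\le|y^{(m+1)/2}-z^{(m+1)/2}|^2&&\text{for }y,z\ge0.\label{eq:el2}
\end{align}
The next lemma applies the classical truncation and Moser test functions to the resolvent.

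\begin{lem}\label{lem:level}
Let $f\in C(M)$, $V=R_rf$ and $Y=R_r|f|$. For $\eps>0$ and $m>1$,
\begin{gather}
r\int_{\{Y\le\eps\}}|\nabla V|^2\le\ip{f-V}{T_\eps f},\label{eq:lev1}\\
r\int_M\frac{|\nabla V|^2}{Y^2}\le C,\qquad
r\int_M\frac{|\nabla V|^2}{Y^{1-1/m}}\le CK\big(r,f^{(m+1)/(2m)}\big).\label{eq:lev2}
\end{gather}
\end{lem}
\begin{proof}
For \eqref{eq:lev1}, test $rLV=f-V$ with $T_\eps V$, and use $|V|\le Y$ and $(f-V)(T_\eps f-T_\eps V)\ge0$.

Put $Y_\pm:=R_rf^\pm$. Since $V=Y_+-Y_-$ and $0\le Y_\pm\le Y$, it suffices to prove \eqref{eq:lev2} with both $V$ and $Y$ replaced by $Y_\pm$. Testing $rLY_\pm=f^\pm-Y_\pm$ with $(Y_\pm+\eta)^{-1}$, $\eta>0$, gives
\[
r\int_M\frac{|\nabla Y_\pm|^2}{(Y_\pm+\eta)^2}=\int_M\frac{Y_\pm-f^\pm}{Y_\pm+\eta}\le\mu_t(M),
\]
and we let $\eta\to0$. Testing with $(Y_\pm+\eta)^{1/m}$ gives, in the limit,
\[
\frac rm\int_M\frac{|\nabla Y_\pm|^2}{Y_\pm^{1-1/m}}=\ip{f^\pm-Y_\pm}{Y_\pm^{1/m}}\le\ip{f^\pm-R_rf^\pm}{(f^\pm)^{1/m}}.
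\]
By \eqref{eq:markov} and \eqref{eq:el2}, the right hand side is at most $K(r,f^{(m+1)/(2m)})$.
\end{proof}

\section{The regularised problem}\label{sec:reg}
Let $\Psi_\delta(y):=y^m$ if $m\ge1$. If $m<1$, let $\Psi_\delta$ be the inverse of $y\mapsto y^{1/m}+\delta y$. In both cases $\Psi_\delta$ is $C^1$, odd and strictly increasing, and $|y|\Psi_\delta'(y)\le\max(m,1)|\Psi_\delta(y)|$. Consider
\begin{equation}\label{Pd}
\partial_tu+bu+A_\delta v=0,\qquad v=\Psi_\delta(u).\tag{$\mathbf P_\delta$}
\end{equation}
Given a solution, we write
\[
a:=\Psi_\delta'(u),\qquad V_r:=R_rv,\qquad Y_r:=R_r|v|,\qquad\LL z:=\partial_tz+bz+A_\delta(az).
\]

\subsection{Existence and uniform estimates}
\begin{lem}\label{lem:ode}
For $u(0)\in C^1(M)$, problem \eqref{Pd} has a unique solution $u\in C^1([0,T]\times M)$. It satisfies $\|u(t)\|_\infty\le e^{\lambda t}\|u(0)\|_\infty$, conservation of mass and the $L^1$-contraction principle. Moreover $Du\in C^1([0,T];C(M))$ and
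\begin{equation}\label{eq:linearised}
\LL(Du)=-[D,A_\delta]v-u\,Db.
\end{equation}
With $q_k:=(u-ke^{\lambda t})^+$ for $k\ge0$, we have
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\|q_k\|_2^2+2\ip{A_\delta v}{q_k}\le\lambda\|q_k\|_2^2,\label{eq:qk}\\
\int_0^T\ip{A_\delta v}{T_\eps v}\dd t\le C\eps\|u(0)\|_1,\qquad\int_0^T\E_\delta(v)\dd t\le C\|u(0)\|_1\sup|v|,\label{eq:trunc}\\
\frac{\mathrm d}{\mathrm dt}\E_\delta(v)+\int_Ma|\partial_tu|^2\le C\E_\delta(v)+C\|uv\|_1.\label{eq:energy}
\end{gather}
\end{lem}
\begin{proof}
Write $A_\delta=|\sigma_\delta|-B_t$. The operator $B_t\colon C(M)\to C^1(M)$ is bounded and $C^1$ in $t$, so Picard's theorem gives a unique local solution with values in $C(M)$. We compute
\[
\frac{\mathrm d}{\mathrm dt}\|q_k\|_2^2+2\ip{A_\delta v}{q_k}=-\int_Mb|q_k|^2-2ke^{\lambda t}\int_M(b+\lambda)q_k,
\]
which gives \eqref{eq:qk}. By \eqref{eq:markov}, $\ip{A_\delta v}{q_k}\ge0$. Taking $k=\|u(0)\|_\infty$, for $u$ and for $-u$, yields the $L^\infty$ bound and hence global existence.

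For fixed $x$, the function $u(\cdot,x)$ solves a scalar differential equation whose right hand side $-by-|\sigma_\delta|\Psi_\delta(y)+(B_tv)(x)$ is $C^1$ in $(t,x,y)$. This gives the stated regularity and \eqref{eq:linearised}. Mass is conserved because $A_\delta1=0$. For two solutions, \eqref{eq:markov} gives
\[
\frac{\mathrm d}{\mathrm dt}\|(u-\tilde u)^+\|_1=-\ip{A_\delta(v-\tilde v)}{\mathbf 1_{\{v>\tilde v\}}}\le0.
\]

Let $P(y):=\int_0^yT_\eps\circ\Psi_\delta$, so that $0\le P(y)\le yP'(y)\le\eps|y|$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int_MP(u)+\ip{A_\delta v}{T_\eps v}=\int_Mb\big(P(u)-uP'(u)\big)\le\lambda\eps\|u(0)\|_1.
\]
This proves the first part of \eqref{eq:trunc}, and the second is the case $\eps=\sup|v|$. Finally,
\[
\frac{\mathrm d}{\mathrm dt}\E_\delta(v)\le C\E_\delta(v)+2\ip{A_\delta v}{\partial_tv}=C\E_\delta(v)-2\int_Ma\,\partial_tu\,(\partial_tu+bu),
\]
and Young's inequality gives \eqref{eq:energy}.
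\end{proof}

\subsection{A Kato inequality for the linearised equation}
Let $\DD$ be a finite vector of operators, each of the form $c(t)D$ with $c$ continuous. We write $|\DD|$ for the Euclidean length of its vector of coefficients.

\begin{lem}\label{lem:kato}
Let $w$ be a vector-valued function, absolutely continuous in time with values in $L^2$, such that $\LL w=-[\DD,A_\delta]v+f$. Put $W_r:=R_r(aw)+[\DD,R_r]v$. Then for any $r_*\ge1$ and almost all $t$,
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_1\le\|f\|_1+C|\DD|r_*^{-s}\|v\|_2
+C\int_{r\le r_*}\int_M\Big(|\DD|^2\frac{|\nabla V_r|^2}{|W_r|}+|\DD||\nabla V_r|\Big)\dd\mu_t\;r\,\sigma_\delta(\mathrm dr).
\]
\end{lem}
\begin{proof}
The equation reads $\partial_tw+bw=f+\int(W_r-aw)\,\sigma_\delta(\mathrm dr)$. Multiplying by $w/|w|$ and integrating over $M$, we get
\begin{equation}\label{eq:kato1}
\frac{\mathrm d}{\mathrm dt}\|w\|_1\le\|f\|_1+\int\big(\|W_r\|_1-\|aw\|_1\big)\,\sigma_\delta(\mathrm dr).
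\end{equation}
For $r>r_*$ the integrand is at most $C|\DD|\|v\|_2$ by Lemma \ref{lem:comm}.

For $r\le r_*$, the same lemma shows that $W=W_r\in H^1$ solves
\[
W+rLW=aw+r(\dv F+G),\qquad|F|+|G|\le C|\DD||\nabla V_r|.
\]
Let $N_\eta(y):=(|y|^2+\eta^2)^{1/2}$, and let $H$ be the Hessian of $N_\eta$ at $W$, so that $0\le H\le1/N_\eta(W)$. Testing with $W/N_\eta(W)$ gives
\[
\int_M\frac{|W|^2}{N_\eta(W)}+r\int_MH(\nabla W,\nabla W)\le\|aw\|_1-r\int_MH(F,\nabla W)+r\|G\|_1,
\]
where the spatial indices are contracted with $g_t$. Since $H$ is positive semidefinite, $-H(F,\nabla W)\le H(\nabla W,\nabla W)+\frac14H(F,F)$. Letting $\eta\to0$, we obtain
\[
\|W\|_1-\|aw\|_1\le r\int_M\Big(\frac{|F|^2}{4|W|}+|G|\Big).
\]
Insert both bounds into \eqref{eq:kato1} and use \eqref{eq:sigma}.
\end{proof}

\section{Well-posedness: proof of Theorem \ref{thm:wp}}\label{sec:wp}
\subsection{Uniqueness of bounded distributional solutions}
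We adapt the monotonicity argument in $H^{-1}$ of Brezis \cite{Brezis}; see \cite{ACDE} for evolving spaces of this kind. Let $u$ and $\tilde u$ be bounded distributional solutions with the same datum. The functional $\ell(t):=\ip{u(t)-\tilde u(t)}\cdot$ annihilates constants and has a Lipschitz representative in the dual of $\mathcal V:=H^2/\mathbb R$, with $\ell(0)=0$ and $\ell'(\zeta)=-\ip{u^m-\tilde u^m}{A\zeta}$.

By \eqref{eq:ell}, $\|(L_t-L_{t'})\zeta\|_2\le C|t-t'|\|L_t\zeta\|_2$. So Lemma \ref{lem:chain} applies to $\mathcal B_t(\zeta):=\E(\zeta)+\eta\|L\zeta\|_2^2$, with $C$ independent of $\eta>0$. It yields
\[
\int_0^Te^{-Ct}\ip{u^m-\tilde u^m}{A(A+\eta L^2)^{-1}(u-\tilde u)}\dd t\le0.
\]
On functions of mean zero, $A(A+\eta L^2)^{-1}$ is a contraction that tends strongly to the identity as $\eta\to0$. Hence $\int_0^Te^{-Ct}\ip{u^m-\tilde u^m}{u-\tilde u}\dd t\le0$, and $u=\tilde u$.

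\subsection{Existence for bounded data}\label{sec:exist}
Call $u_0$ \emph{regular} if $u_0^\gamma$ is smooth for every $\gamma>0$. For $f\in L^\infty(M)$, the functions
\begin{equation}\label{eq:regular}
f_n:=\chi_n(S_{1/n}f),\qquad\chi_n(y):=y\exp(-1/|ny|^2),
\end{equation}
are regular, satisfy $\|f_n\|_\infty\le\|f\|_\infty$, and converge to $f$ in $L^1$. The $\chi_n$ are uniformly Lipschitz, so $\|f_n\|_{H^\beta}\le C\|f\|_{H^\beta}$ for $0\le\beta\le1$.

Let $u_0$ be regular, and let $u_\delta$ solve \eqref{Pd} with $v(0)=u_0^m$. Apply Lemma \ref{lem:kato} with $\DD=(\partial_t,X)$, $w=\DD u_\delta$ and $r_*=1$. Here $W_r=\DD V_r$, so $|\nabla V_r|^2/|W_r|\le C|\nabla V_r|$. By Cauchy--Schwarz, \eqref{eq:K} and \eqref{eq:sigma},
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_1\le C\big(\|u_\delta\|_1+\|v\|_2+\E_\delta(v)^{1/2}\big).
\]
The right hand side is bounded in $L^1(0,T)$ by \eqref{eq:trunc}. Also $\|w(0)\|_1$ is bounded, because $\|A_\delta u_0^m\|_2\le C\|u_0^m\|_{H^2}$. Thus $\partial_tu_\delta$ and $\nabla u_\delta$ are bounded in $L^\infty(0,T;L^1)$, and $\{u_\delta\}$ is relatively compact in $C([0,T];L^1)$.

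As $\delta\to0$, we have $\Psi_\delta(y)\to y^m$ locally uniformly, and $A_\delta\zeta\to A\zeta$ boundedly in $L^2$ for $\zeta\in H^2$. So every limit point is a bounded distributional solution, and by uniqueness the whole family converges. The $L^\infty$ bound, conservation of mass and contraction pass to the limit. By contraction and \eqref{eq:regular}, existence in $C([0,T];L^1)$ and these three properties extend to all bounded data.

\subsection{The smoothing effect}
We use a level set iteration of De Giorgi type. If $f\in H^s$ vanishes outside a set of measure at most $\omega$, then
\[
\|f\|_2\le\|f-S_\rho f\|_2+\|S_\rho f\|_2\le C\rho^s\|f\|_{H^s}+C\rho^{-d/2}\omega^{1/2}\|f\|_2.
\]
Taking $\rho$ to be a large multiple of $\omega^{1/d}$, we find $\omega_*>0$ such that
\begin{equation}\label{eq:FK}
\|f\|_2^2\le C\omega^{2s/d}\E(f)\quad\text{whenever }\omega\le\omega_*.
\end{equation}

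Let $m>m_c$, let $u_0\ne0$ be bounded, and put $\MM:=\|u_0\|_1$. Suppose that $H\ge4\MM/\omega_*$ and that $|u(t)|\le He^{\lambda t}$ for $t\ge t_0$. We claim that
\begin{equation}\label{eq:halve}
|u(t)|\le\tfrac12He^{\lambda t}\quad\text{for }t_0+C\MM^{2s/d}H^{-1/(d\nu)}\le t\le T.
\end{equation}
For small $\delta$ we have $\Psi_\delta'\ge C^{-1}H^{m-1}$ on $[H/4,2He^{\lambda T}]$. By \eqref{eq:markov}, the approximations started at $t_0$ therefore satisfy $\ip{A_\delta v}{q_k}\ge C^{-1}H^{m-1}\E_\delta(q_k)$ for $k\ge H/4$. We pass to the limit in \eqref{eq:qk}, using $\E_\delta\uparrow\E$ and lower semicontinuity. With $y_k(t):=e^{-\lambda t}\|q_k(t)\|_2^2$, this gives
\begin{equation}\label{eq:yk}
y_k(t'')+C^{-1}H^{m-1}\int_{t'}^{t''}\E(q_k)\dd t\le y_k(t')\quad\text{for }t_0\le t'<t''\le T.
\end{equation}

Set $k_n:=H(\frac12-2^{-n-2})$ and $\omega_n:=2^{2-n}\MM/H$. Suppose that $\mu_t\{u>k_ne^{\lambda t}\}\le\omega_n$ for $t\ge t_n$; for $n=0$ this is Chebyshev's inequality. By \eqref{eq:FK} and \eqref{eq:yk},
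\[
\mu_t\{u>k_{n+1}e^{\lambda t}\}\le C4^nH^{-2}y_{k_n}(t)\le C4^n\omega_n\exp\big(-C^{-1}H^{m-1}\omega_n^{-2s/d}(t-t_n)\big).
\]
This is at most $\omega_{n+1}$ for $t\ge t_{n+1}:=t_n+C(n+1)H^{1-m}\omega_n^{2s/d}$. The increments sum to $C\MM^{2s/d}H^{-1/(d\nu)}$. The same argument applies to $-u$, and \eqref{eq:halve} follows.

Now apply \eqref{eq:halve} successively at the heights $2^jH,2^{j-1}H,\dots,2H$, where $2^jH\ge\|u_0\|_\infty$. Since $\nu>0$, the waiting times form a convergent geometric series. Thus $|u(t)|\le He^{\lambda t}$ whenever $H\ge4\MM/\omega_*$ and $t\ge C\MM^{2s/d}H^{-1/(d\nu)}$. This is \eqref{eq:smoothing} for bounded data.

\subsection{Integrable data}
Let $m>m_c$, and approximate $u_0\in L^1$ by bounded data. The solutions converge in $C([0,T];L^1)$ by contraction, and they are uniformly bounded on each $[\tau,T]$ by \eqref{eq:smoothing}. The limit is a weak solution that conserves mass and satisfies \eqref{eq:smoothing}.

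For any $m>0$, two weak solutions obey the contraction principle on $[\tau,T]$, because there they coincide with the solutions of \S\ref{sec:exist}. Letting $\tau\to0$ gives contraction on $[0,T]$, and hence uniqueness. \qed

\section{Regularity in time: proof of Theorem \ref{thm:time}}\label{sec:time}
Multiply \eqref{eq:energy} by $t$, integrate, and use \eqref{eq:trunc}. This bounds $\int_0^Tt\int_Ma|\partial_tu_\delta|^2$ in terms of $\|u_0\|_\infty$. If $m\le1$, then $a$ has a positive lower bound depending only on $\|u_0\|_\infty$. So $t^{1/2}\partial_tu\in L^2$ for bounded data, and restarting at time $\tau/2$ proves part 2 of the theorem.

From now on $m>1$. We write $U:=u^{(m+1)/2}$ and $U_0:=u_0^{(m+1)/2}$. The same bound shows that every weak solution satisfies
\begin{equation}\label{eq:Ut}
\partial_tU\in L^2((\tau,T)\times M)\quad\text{for all }\tau>0.
\end{equation}

In \S\S\ref{sec:space}--\ref{sec:main}, the datum $u_0$ is regular, $u$ is the solution of \eqref{Pd} with $u(0)=u_0$, and
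\begin{equation}\label{eq:setup}
\MM:=\|u_0\|_1,\qquad\Lambda\ge2+\|U_0\|_\infty+\|U_0\|_{H^s},\qquad\delta^s\|u_0\|_{H^2}^2\le1.
\end{equation}
Since $\Lambda\ge2$, multiplicative constants can be absorbed into powers $\Lambda^C$. The function $v(0)=U_0^{2m/(m+1)}$ is a Lipschitz function of $U_0$, so Lemma \ref{lem:ode} gives
\begin{equation}\label{eq:poly}
|v|\le C\Lambda^2,\qquad|u|+a+\E_\delta(v(t))\le\Lambda^C\quad\text{for all }t.
\end{equation}

\subsection{Estimates in space}\label{sec:space}
\begin{lem}\label{lem:dual}
Suppose that $z\in H^1(0,T;L^2)$ solves $\partial_tz+bz+A_\delta(\tilde az)=f$, where $0\le\tilde a\le\Lambda^C$. Then
\[
\int_0^T\int_M\tilde a|z|^2\le\Lambda^C\Big(\|z(0)\|_*^2+\int_0^T\|f\|_*^2\Big).
\]
\end{lem}
\begin{proof}
Since $\frac{\mathrm d}{\mathrm dt}\int_Mz=\int_Mf$, the quantity $|\bar z(t)|^2$ is bounded by $C$ times the bracket on the right. Apply Lemma \ref{lem:chain} with $\mathcal V=L^2/\mathbb R$, $\mathcal B_t=\E_\delta$ and $\ell=\ip{z-\bar z}\cdot$. We take the representative $\psi=A_\delta^{-1}(z-\bar z)$ of mean zero, so that $\E_\delta(\psi)=Q$ and $\|\psi\|_2^2\le CQ$ by \eqref{eq:star}. Then
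\[
Q'\le CQ+2\ip{f-\bar zb}\psi-2\int_M\tilde az(z-\bar z)\le CQ+C\|f\|_*^2+\Lambda^C|\bar z|^2-\int_M\tilde a|z|^2.
\]
As $Q(0)\le C\|z(0)\|_*^2$, Gronwall's inequality finishes the proof.
\end{proof}

For $\beta\in\{s,1\}$ and $0<\alpha<2\beta/(m+1)$ we have
\begin{equation}\label{eq:root}
\|u_0\|_{H^\alpha}\le C_\alpha\|U_0\|_{H^\beta}^{2/(m+1)}.
\end{equation}
To see this, insert $|u_0(x)-u_0(y)|\le2|U_0(x)-U_0(y)|^{2/(m+1)}$ into the Gagliardo seminorm. H\"older's inequality bounds the result in terms of the $H^{\beta'}$ seminorm of $U_0$, for any $\beta'\in(\alpha(m+1)/2,\beta)$.

The next proof is an instance of nonlinear interpolation in the sense of Tartar \cite{Tartar}.

\begin{lem}\label{lem:K}
Fix $\alpha\in(0,2s/(m+1))$ and put $\gamma:=\min(1,s+\alpha)$. Then
\[
\int_0^TK(r,U)\dd t\le\Lambda^Cr^\gamma\quad\text{for all }r>0.
\]
If $s\ge m/(m+1)$, then $\int_0^T\|U\|_{H^1}^2\dd t\le\Lambda^C$.
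\end{lem}
\begin{proof}
The first bound is trivial for $r\ge1$. For $r<1$ put $\rho=\sqrt r$, let $\tilde u$ solve \eqref{Pd} with datum $S_\rho u_0$, and put $\tilde U=\tilde u^{(m+1)/2}$. The difference $u-\tilde u$ satisfies the equation of Lemma \ref{lem:dual} with $f=0$ and $\tilde a=(u^m-\tilde u^m)/(u-\tilde u)$. By \eqref{eq:el1}, \eqref{eq:star}, \eqref{eq:moll}, \eqref{eq:setup} and \eqref{eq:root},
\[
\int_0^T\|U-\tilde U\|_2^2\le\Lambda^C\|u_0-S_\rho u_0\|_*^2\le\Lambda^C\big(\rho^{2(s+\alpha)}+\rho^4\big).
\]
Here we used the second bound in \eqref{eq:moll} from $H^\alpha$ to $H^{-s}$, which holds by the spectral theorem because $s+\alpha\le2$.

Next apply Lemma \ref{lem:dual} to equation \eqref{eq:linearised} for $X\tilde u$. By Lemma \ref{lem:comm} and \eqref{eq:trunc}, its source satisfies $\int_0^T\|f\|_*^2\le\Lambda^C$. Hence
\[
\int_0^T\|\nabla\tilde U\|_2^2\le\Lambda^C\big(1+\|S_\rho u_0\|_{H^{1-s}}^2\big)\le\Lambda^C\big(1+\rho^{2(s+\alpha-1)}\big).
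\]
Taking $\zeta=\tilde U$ in \eqref{eq:K} proves the first claim.

If $s\ge m/(m+1)$, then $s+2s/(m+1)\ge m(m+3)/(m+1)^2>1$, so we may choose $\alpha$ with $\gamma=1$. The second claim follows because $K(r,U)/r$ increases to $\|\nabla U\|_2^2$ as $r\downarrow0$.
\end{proof}

We now distinguish two cases:
\[
\text{Case I: }s<\frac m{m+1},\ \beta:=s;\qquad\qquad\text{Case II: }s\ge\frac m{m+1},\ \beta:=1.
\]
In addition to \eqref{eq:setup}, assume from here on that $\Lambda\ge\|U_0\|_{H^\beta}$. Put $\eps_j:=2^{-j}$.

\begin{lem}[Splitting of the gradient]\label{lem:split}
In Case II there is $\kappa=\kappa(m,s)\in(0,1/4)$ with the following property. For each $j\ge0$ there is an $\mathbb R^N$-valued solution $z_j$ of $\LL z_j=0$ such that
\[
\|Xu_0-z_j(0)\|_1\le\Lambda^C\eps_j^{2\kappa-1/2},\qquad\int_0^T\int_Ma|z_j|^2\le\Lambda^C\eps_j^{\kappa+1/m}.
\]
\end{lem}
\begin{proof}
Choose $\theta$ with $\frac{m+1}{2m}<\theta<\frac{m+1}{2(m-1)}$. Since $s\ge m/(m+1)$, the inequalities
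\[
\theta(1-\alpha)<\tfrac12,\qquad2\theta(s+\alpha-1)>\tfrac1m
\]
hold at $\alpha=2/(m+1)$. Fix a slightly smaller $\alpha$ for which they still hold. By \eqref{eq:root} with $\beta=1$, we have $\|u_0\|_{H^\alpha}\le\Lambda^C$.

Put $\rho=\eps_j^\theta$, and solve the linear differential equation $\LL z_j=0$ in $C(M;\mathbb R^N)$ with $z_j(0)=X(u_0-S_\rho u_0)$. By \eqref{eq:moll}, \eqref{eq:star} and \eqref{eq:setup},
\[
\|XS_\rho u_0\|_1\le\Lambda^C\rho^{\alpha-1},\qquad\|z_j(0)\|_*^2\le\Lambda^C\rho^{2(s+\alpha-1)}+C\rho^2.
\]
Lemma \ref{lem:dual} gives the result for $\kappa$ small enough.
\end{proof}

\subsection{Summation over amplitudes}
Let $c\in(0,1]$ be a parameter, to be chosen later. In Case I put $\Omega_r:=Y_r$. In Case II fix an integer $J\ge0$ with $|\sigma_\delta|\le2^{J/2}$, and put
\[
c_j:=c\,\eps_j^{1/2-\kappa},\qquad\Omega_r:=\max\Big\{Y_r,\ \max_{0\le j\le J}c_j|XV_r-R_r(az_j)|\Big\}.
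\]
Let $r_*:=\Lambda^{2/s}$, so that $r_*^{-s}\|v\|_2\le C$. Let $\Pi=\Pi_t$ be the measure $r\,\sigma_\delta(\mathrm dr)\dd\mu_t$ on $(0,r_*]\times M$; its total mass is at most $\Lambda^C$. Define
\[
\F(t):=\int\frac{|\nabla V_r|^2}{\Omega_r}\dd\Pi,\qquad
\mathcal H:=(1+\MM)\log\Lambda+\int_0^T\|v\|_1\dd t.
\]

\begin{lem}\label{lem:F}
There is $p=p(m,s)>1$ such that
\[
\int_0^T\F\dd t\le C(1+\MM)\log\frac\Lambda c,\qquad
\|\F\|_{L^p(0,T)}\le\frac{\Lambda^C}c,\qquad
\int_0^T\!\!\int|\nabla V_r|\dd\Pi\dd t\le C\mathcal H.
\]
\end{lem}
\begin{proof}
For $j\in\mathbb Z$ let $\F_j$ be the part of $\F$ coming from the set $E_j:=\{\eps_j/2<Y_r\le\eps_j\}$. Then $\F=\sum_j\F_j$, because $\nabla V_r=0$ almost everywhere on $\{Y_r=0\}$. By \eqref{eq:poly}, $E_j$ is empty for $j<-C\log\Lambda$. From \eqref{eq:lev1} and \eqref{eq:trunc},
\begin{equation}\label{eq:band}
\int_0^T\!\!\int_{\{Y_r\le\eps\}}|\nabla V_r|^2\dd\Pi\dd t\le C\eps\MM\quad\text{for every }\eps>0.
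\end{equation}
Also $\int|\nabla V_r|^2\dd\Pi\le\E_\delta(v)\le\Lambda^C$. Since $\Omega_r\ge Y_r$, we deduce that
\begin{equation}\label{eq:Fj}
\int_0^T\F_j\dd t\le C\MM,\qquad\sup_t\F_j\le\Lambda^C\eps_j^{-1}.
\end{equation}
We claim that, for some $\kappa=\kappa(m,s)>0$,
\begin{equation}\label{eq:decay}
\int_0^T\F_j\dd t\le c^{-1}\Lambda^C\eps_j^\kappa\quad\text{for all }j\ge0.
\end{equation}

\emph{Proof of \eqref{eq:decay} in Case I.} Since $m>1$, we may take $\alpha\in(s/m,2s/(m+1))$ in Lemma \ref{lem:K}. Then $\gamma>s(m+1)/m$, so there is $\theta$ with $s/\gamma<\theta<m/(m+1)$. For fixed $r$, the two bounds in \eqref{eq:lev2} give
\[
r\int_0^T\!\!\int_M\mathbf 1_{E_j}\frac{|\nabla V_r|^2}{Y_r}\le\Lambda^C\min\big(\eps_j,\ \eps_j^{-1/m}r^\gamma\big)\le\Lambda^C\eps_j^{1-\theta(m+1)/m}r^{\gamma\theta}.
\]
The exponent of $\eps_j$ is positive. As $\gamma\theta>s$, we have $\int_{r\le r_*}r^{\gamma\theta}\sigma_\delta(\mathrm dr)\le\Lambda^C$, and \eqref{eq:decay} follows.

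\emph{Proof of \eqref{eq:decay} in Case II.} Take $\kappa$ from Lemma \ref{lem:split}. For $j>J$, the first bound in \eqref{eq:lev2} gives $\F_j\le C|\sigma_\delta|\eps_j\le C\eps_j^{1/2}$.

Let $0\le j\le J$ and write $Z_r:=R_r(az_j)$. Since $a=m|v|^{1-1/m}$, the inequalities of Cauchy--Schwarz and Jensen give
\[
|Z_r|^2\le(R_ra)\,R_r(a|z_j|^2)\le mY_r^{1-1/m}R_r(a|z_j|^2).
\]
Where $|XV_r|\le2|Z_r|$, we use this bound together with $\Omega_r\ge Y_r$. Elsewhere $\Omega_r\ge c_j|XV_r-Z_r|\ge c_j|XV_r|/2$. Thus, on $E_j$,
\[
\frac{|\nabla V_r|^2}{\Omega_r}\le C\eps_j^{-1/m}R_r(a|z_j|^2)+Cc_j^{-1}|\nabla V_r|.
\]
Integrate over $E_j$ with respect to $\mathrm d\Pi\dd t$. Since $R_r$ preserves integrals, the first term contributes at most $\Lambda^C\eps_j^\kappa$ by Lemma \ref{lem:split}. By Cauchy--Schwarz and \eqref{eq:band}, the second contributes at most $c_j^{-1}\Lambda^C\eps_j^{1/2}=c^{-1}\Lambda^C\eps_j^\kappa$. This proves \eqref{eq:decay}.

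\emph{Summation.} For a suitable $C$, the terms with $j>C\log(\Lambda/c)$ contribute at most $1$ to $\int_0^T\F$, by \eqref{eq:decay}. There remain at most $C\log(\Lambda/c)$ non-zero terms, and each contributes at most $C\MM$ by \eqref{eq:Fj}. This is the first assertion.

Interpolating between \eqref{eq:Fj} and \eqref{eq:decay} gives $\|\F_j\|_{L^p}\le c^{-1}\Lambda^C\eps_j^{(1+\kappa-p)/p}$ for $j\ge0$, which is summable for $p=1+\kappa/2$. Since $\sum_{j<0}\F_j\le\Lambda^C$, the second assertion follows.

For the third, on $\{r\le1\}$ we use $|\nabla V_r|\le|\nabla V_r|^2/(1+Y_r)+1+Y_r$. Apply \eqref{eq:band} on $\{Y_r\le1\}$ and on each $E_j$ with $j<0$, and note that $\|Y_r\|_1=\|v\|_1$. This bounds the contribution of $\{r\le1\}$ by $C\mathcal H$. On $\{r>1\}$, \eqref{eq:ell} gives $r\|\nabla V_r\|_1\le C\|v-V_r\|_1\le C\|v\|_1$, and we conclude with \eqref{eq:sigma}.
\end{proof}

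\subsection{The estimate on the time derivative}\label{sec:main}
\begin{prop}\label{prop:main}
For every $h\in(0,T]$,
\[
\|\partial_tu(h)\|_1\le\frac{2\MM}{(m-1)h}+C\mathcal H.
\]
\end{prop}
\begin{proof}
Let $p'$ be the exponent conjugate to that of Lemma \ref{lem:F}, and put $\vartheta(t):=(t/h)^{1/(2p')}$ on $[0,h]$. Then
\begin{equation}\label{eq:theta}
\frac th\le\vartheta\le1,\qquad\|1/\vartheta\|_{L^{p'}(0,h)}\le C,\qquad\int_0^h\frac{h\vartheta}t\dd t=2p'h.
\end{equation}
Define
\[
w:=\Big(t\partial_tu+\frac u{m-1},\ \ h\vartheta|u|,\ \ \big(hc_j(Xu-z_j)\big)_{0\le j\le J}\Big),\qquad
\DD:=\Big(t\partial_t,\ \ 0,\ \ (hc_jX)_{0\le j\le J}\Big).
\]
The last group of components is omitted in Case I. Since $\sum_jc_j\le Cc$, we have $|\DD|\le t+Chc$.

\emph{The equation for $w$.} Because $au=mv$, equation \eqref{Pd} gives $\LL u=-(m-1)(\partial_tu+bu)$. Together with \eqref{eq:linearised}, this shows that $\LL w=-[\DD,A_\delta]v+f$, where
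\[
f=\Big(-(b+t\partial_tb)u,\ \ h\vartheta'|u|+h\vartheta\LL|u|,\ \ (-hc_ju\,Xb)_{0\le j\le J}\Big).
\]
Here $\LL|u|=-\sign(u)A_\delta v+mA_\delta|v|$ almost everywhere. Positivity of $R_r$ gives $A_\delta|v|\le\sign(v)A_\delta v$. As $A_\delta|v|$ has mean zero, it follows that $\|A_\delta|v|\|_1\le2\|A_\delta v\|_1$. Moreover
\[
\|A_\delta v\|_1\le\|\partial_tu\|_1+\lambda\MM\le C(\|w\|_1+\MM)/t.
\]
Therefore $\|f\|_1\le C(h\vartheta/t)(\|w\|_1+\MM)$.

\emph{The weight.} The second component of $W_r=R_r(aw)+[\DD,R_r]v$ is $mh\vartheta Y_r$. In Case II the last group of components is $hc_j(XV_r-R_r(az_j))$. Hence $|W_r|\ge h\vartheta\Omega_r$, and by \eqref{eq:theta},
\[
|\DD|^2\frac{|\nabla V_r|^2}{|W_r|}\le Ch\Big(1+\frac{c^2}\vartheta\Big)\frac{|\nabla V_r|^2}{\Omega_r}.
\]
Lemma \ref{lem:kato} now gives
\begin{equation}\label{eq:gron}
\frac{\mathrm d}{\mathrm dt}\|w\|_1\le C\frac{h\vartheta}t\big(\|w\|_1+\MM\big)+Ch\Big(1+\F+\frac{c^2\F}\vartheta+\int|\nabla V_r|\dd\Pi\Big).
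\end{equation}

\emph{The choice of $c$.} By Lemma \ref{lem:split}, and by H\"older's inequality with Lemma \ref{lem:F},
\[
\|w(0)\|_1\le\frac{\MM}{m-1}+hc\Lambda^{C_0},\qquad\int_0^h\frac{c^2\F}\vartheta\dd t\le c\Lambda^{C_0},
\]
where $C_0$ is independent of $c$, $h$ and $\delta$. Take $c:=\Lambda^{-C_0}$. By Lemma \ref{lem:F}, the integral over $(0,h)$ of the last bracket in \eqref{eq:gron} is then at most $C\mathcal H$. Gronwall's inequality and \eqref{eq:theta} yield
\[
\|w(h)\|_1\le e^{Ch}\Big(\frac{\MM}{m-1}+Ch\mathcal H\Big)\le\frac{\MM}{m-1}+Ch\mathcal H.
\]
Finally, $h\|\partial_tu(h)\|_1\le\|w(h)\|_1+\MM/(m-1)$.
\end{proof}

\subsection{Passage to the limit}
From now on $u$ denotes the weak solution of \eqref{P}, and $v=u^m$.

\paragraph{Data with $U_0\in L^\infty\cap H^\beta$.}
Put $\Lambda:=2+\|U_0\|_\infty+\|U_0\|_{H^\beta}$ and approximate $U_0$ by \eqref{eq:regular}. The corresponding data are regular and converge to $u_0$ in $L^1$, and Proposition \ref{prop:main} applies to them with $C\Lambda$ in place of $\Lambda$. Integrate its estimate in time, let $\delta\to0$, and then let $n\to\infty$. For $0<t<t'\le T$ we obtain
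\begin{equation}\label{eq:lip}
\frac{\|u(t')-u(t)\|_{L^1(\mu_t)}}{t'-t}\le e^{\lambda(t'-t)}\Big(\frac{2\MM}{(m-1)t}+C\mathcal H\Big).
\end{equation}

We next exclude a singular part of $\partial_tu$, using an idea of B\'enilan and Gariepy \cite{BG} that is also used in \cite{DP2}. Fix $\tau>0$. By \eqref{eq:Ut}, $U(\cdot,x)$ is absolutely continuous on $[\tau,T]$ for almost every $x$. So $u(\cdot,x)=U(\cdot,x)^{2/(m+1)}$ is continuous and maps null sets to null sets. Summing \eqref{eq:lip} over dyadic partitions and using monotone convergence shows that $u(\cdot,x)$ has finite variation, and that this variation is integrable in $x$. By the Banach--Zarecki theorem, $u(\cdot,x)$ is absolutely continuous. Hence $\partial_tu\in L^1((\tau,T)\times M)$, and Fatou's lemma in \eqref{eq:lip} gives
\begin{equation}\label{eq:strong}
\|\partial_tu(t)\|_1\le\frac{2\MM}{(m-1)t}+C\mathcal H\quad\text{for almost all }t.
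\end{equation}

\paragraph{Integrable data.}
Let $u_0\in L^1$, and allow constants to depend on an upper bound for $\MM=\|u_0\|_1$. Since $d\nu(m-1)<1$, the smoothing estimate gives
\[
\int_0^T\|v\|_1\dd t\le\MM\int_0^T\|u\|_\infty^{m-1}\dd t\le C.
\]
Let $0<\tau<T/3$ and put $\Theta:=2+1/\tau$. By \eqref{eq:smoothing}, $|u|\le\Theta^C$ on $[\tau,T]$. Apply \eqref{eq:qk} with $k=0$ to the approximations started at $\tau$ and to their negatives. By \eqref{eq:markov}, \eqref{eq:el1} and lower semicontinuity, we get $\int_\tau^T\|U\|_{H^s}^2\le\Theta^C$. So there is $\tau_1\in(\tau,2\tau)$ with $\|U(\tau_1)\|_{H^s}\le\Theta^C$.

In Case I put $\tau_2:=\tau_1$. In Case II apply the second part of Lemma \ref{lem:K} from time $\tau_1$, approximating $U(\tau_1)$ by \eqref{eq:regular}. This gives $\int_{\tau_1}^T\|U\|_{H^1}^2\le\Theta^C$, and we choose $\tau_2\in(2\tau,3\tau)$ with $\|U(\tau_2)\|_{H^1}\le\Theta^C$.

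In both cases \eqref{eq:strong} applies from the initial time $\tau_2$, with $\Lambda\le\Theta^C$ and $\|u(\tau_2)\|_1\le\MM$. Therefore
\[
\|\partial_tu(t)\|_1\le\frac{2\MM}{(m-1)(t-3\tau)}+C\log\Big(2+\frac1\tau\Big)\quad\text{for almost all }t>3\tau.
\]
Outside a single null set of times, this holds for all rational $\tau$. Given $t$, choose a rational $\tau\in[t^2/(12T),t^2/(6T)]$. Then $1/(t-3\tau)\le1/t+1/T$, and \eqref{eq:BC} follows.

For every $m>0$ we now know that $\partial_tu$ is locally integrable. The weak formulation then gives $A(u^m)=-\partial_tu-bu$ for almost all $t$, which is the last assertion of Theorem \ref{thm:time}. \qed

\section{Concluding remarks}\label{sec:end}
The logarithm in \eqref{eq:BC} counts the dyadic ranges of amplitude on which only the bound \eqref{eq:Fj} is used. We do not know whether it can be replaced by a constant. Some correction to the stationary estimate is unavoidable in our argument, since the transport term alone contributes a source of size $\|u_0\|_1$.

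For $m\le1$ we have shown that $\dot u$ is locally square integrable, but we have not proved a bound of order $1/t$ in $L^1$. For $m\le m_c$, contraction extends the solution map to all integrable data, but our uniqueness and regularity results in that range cover bounded data only. Finally, the constants in \eqref{eq:smoothing} and \eqref{eq:BC} involve the datum only through its $L^1$ norm, so these estimates are a natural starting point for a theory with measures as initial data.

\end{document}
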